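\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\oH}{\overline H}
\newcommand{\oM}{\overline M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Volume-preserving mean curvature flow of revolution hypersurfaces: optimal hypotheses and long time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a rotationally symmetric space, we consider the volume-preserving mean curvature flow of a revolution hypersurface which is generated by a graph and meets two totally geodesic walls orthogonally. We characterize the spaces in which the generating curve always remains a graph. In these spaces, when the walls have infinite area, we prove that: a) the first singular set is finite; b) every solution defined for all time converges, either to a smooth hypersurface of constant mean curvature or to a chain of tangent spheres of constant mean curvature; c) long time existence and smooth convergence hold under a bound on the initial area which is best possible. In the Euclidean space we compute this bound, and we show that: d) pinching in infinite time occurs exactly for an explicit sequence of volumes; e) singularities of type II occur for every volume and in every dimension.
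\end{abstract}

\section{Introduction and statement of the results}

A family $X_t$ of immersions of a compact $n$-manifold, $n\ge2$, into a Riemannian manifold $\oM^{n+1}$ moves by {\it volume-preserving mean curvature flow} when
\begin{equation}\label{vp}
\frac{\partial X_t}{\partial t}=(\oH-H)N,\qquad \oH=\frac1{|M_t|}\int_{M_t}H\,d\mu .
\end{equation}
Here $N$ is the outward unit normal of the image $M_t$, $H$ is the trace of its Weingarten map $L$, and $|M_t|$ is its area. The enclosed volume is constant, and $\frac{d}{dt}|M_t|=-\int(H-\oH)^2d\mu$.

Our ambient spaces are those of Cabezas-Rivas and Miquel \cite{CM1}. In cylindrical coordinates around an axis, they carry a smooth metric
$$dr^2+f(r)^2dz^2+h(r)^2g_{S^{n-1}},\qquad 0\le r<R,$$
with $f(0)=h'(0)=1$ and $f'(0)=h(0)=0$. We write
$$m=n-1,\qquad \sigma=|S^{n-1}|,\qquad \beta(r)=\int_0^rfh^m,\qquad \delta(r)=\int_0^rh^m .$$

\noindent{\bf Setting RSS.} {\it The initial hypersurface $M$ is generated by a smooth positive function $r(z)$, $0\le z\le d$. It is orthogonal to the walls $z=0$ and $z=d$, and encloses a volume $V$ between them. We denote by $M_t$, $t\in[0,T[$, the maximal solution of \eqref{vp} which starts at $M$ and stays orthogonal to the walls.}
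\medskip

Let $r_1=\beta^{-1}(V/(\sigma d))$ be the radius of the cylinder of volume $V$. The following results are due to Athanassenas \cite{At1,At2} in $\re^{n+1}$. They were extended in \cite{CM1} to the spaces whose sectional curvatures satisfy $S_{zi}=-f'h'/(fh)<0$ and $S_{ri}=-h''/h\le0$.

\begin{itemize}
\item[\bf A1.] The generating curve remains a graph, $\oH$ stays between two positive constants, and the first singular set is a finite subset of the axis.
\item[\bf A2.] If $|M|\le\sigma\delta(r_1)$ (that is, $|M|\le V/d$ in $\re^{n+1}$), then $T=\infty$ and $M_t$ converges to a hypersurface of constant mean curvature (CMC).
\end{itemize}

The sequel \cite{CM2} treats equidistant walls. It obtains convergence along a sequence of times, and also quotes A2 in that form. Euclidean solutions close to a cylinder are studied in \cite{Ha,Le}.

Three questions remain. Which hypothesis on $\oM$ is really needed? What is the best constant in A2? What does a solution with $T=\infty$ do when its area is not small? We answer them in the following setting.

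\medskip
\noindent{\bf Setting RSS$^+$.} {\it $M$ is in the setting RSS, $\delta(R)=\infty$, and}
\begin{equation}\label{cond}
\text{\it either } f\equiv1, \text{\it\ or both } f \text{\it\ and } h \text{\it\ are non-decreasing.}
\end{equation}

The inequality $S_{zi}<0$ alone implies \eqref{cond}. The assumption $\delta(R)=\infty$ only serves to define the upper bound $r_2=\delta^{-1}(\delta(r_1)+|M|/\sigma)$ for $r$, which is also used in \cite{CM1}. Our statements about an individual solution hold whenever $r_2$ is defined.

A {\it pinched profile} is a continuous function $r:[0,d]\to[0,R[$ which vanishes somewhere and is locally Lipschitz where it is positive. We set
$$\cP(V)=\inf\{\text{area generated by }r:\ r\text{ is a pinched profile enclosing the volume }V\}.$$
A {\it bead} is a CMC sphere of revolution generated by a graph. A {\it chain} is the part between the walls of a periodic string of translates of one bead, each tangent to the next, which is symmetric with respect to both walls. In $\re^{n+1}$ a chain consists of $k$ hemispheres of radius $d/k$, so its volume is
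$$V_k=\frac{\omega_{n+1}\,d^{\,n+1}}{2k^n},\qquad k=1,2,\dots,$$
where $\omega_{n+1}$ is the volume of the unit ball. We shall prove the following, with B2--B4 in the setting RSS$^+$.

\begin{itemize}
\item[\bf B1.] The generating curve remains a graph for all initial data if and only if \eqref{cond} holds (Theorems \ref{graph} and \ref{nograph}; sufficiency uses the bound $r_2$).
\item[\bf B2.] $\oH$ is bounded, and the first singular set is a finite subset of the axis (Proposition \ref{bounds} and Theorem \ref{finite}).
\item[\bf B3.] If $T=\infty$, then $M_t$ converges as $t\to\infty$, either smoothly to a CMC hypersurface or uniformly to a chain (Theorem \ref{conv}).
\item[\bf B4.] If $|M|\le\cP(V)$, then $T=\infty$ and the convergence is smooth. This is false for every larger constant, and $\cP(V)>\sigma\delta(r_1)$ always (Theorem \ref{sharp}). In $\re^{n+1}$, $\cP(V)$ is given by Proposition \ref{value}.
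\item[\bf B5.] In $\re^{n+1}$, for all $n$, $d$ and $V$, there is a solution with $T<\infty$ and $(T-t)\max|L|^2\to\infty$ (Theorem \ref{typeII}).
\item[\bf B6.] In $\re^{n+1}$, all the solutions of volume $V$ with $T=\infty$ converge smoothly if and only if $V$ is not one of the $V_k$ (Theorem \ref{infinite}).
\end{itemize}

The authors of \cite{CM1} suspected that the graph property can be lost in positive curvature, and B1 confirms it. To illustrate B4, a cylinder in $\re^3$ satisfies the hypothesis of A2 only when its radius is at least $2d$, whereas it satisfies ours as soon as its radius is at least $4d/9$.

For $n=2$, B5 contradicts \cite[Theorem 1.1]{AK}, which asserts that the first singularity is always of type I. The proof in \cite{AK} involves a rescaling to a catenoid. In the related paper \cite[Section 4]{HK}, such a limit is excluded by using locally uniform convergence as if it were uniform on the whole catenoid. We do not determine the exact rates of pinching in B5 and B6.

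Concerning the techniques, the bounds for $r$ and $\oH$ follow \cite{At2,CM1}, and the reflection argument in B2 comes from \cite{AAG}. For B3 we use the principle of Hale and Raugel \cite{HR} that a one-dimensional kernel forces convergence, in the form of a gradient inequality as in \cite{Si}. The new point is Lemma \ref{kernel}, which shows that the volume constraint never produces a two-dimensional kernel. The examples in B5 and B6 are borderline members of one-parameter families, an idea used for the mean curvature flow in \cite{AAG} and \cite{CS}.

Section \ref{s2} collects formulae and standard tools, and section \ref{s3} contains the basic bounds. Sections \ref{s4} to \ref{s9} prove B1 to B6, in this order.

\section{The equation of the generating curve and some standard tools}\label{s2}

We use the coordinate $y=\int_0^r dr/f$, in which $dr^2+f^2dz^2=f^2(dy^2+dz^2)$, and regard $f,h,\beta$ as functions of $y$. Subscripts $y,z,t$ on functions denote derivatives. For a graph $y(z,t)$ put
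$$w=fh^m,\qquad q=\frac{w_y}{w},\qquad\theta=\arctan y_z,\qquad u=\cos\theta,\qquad\lambda(t)=\oH .$$
Then $\beta_y=fw$, and $q-m/y$ is smooth up to $y=0$. Moreover
$$V=\sigma\int_0^d\beta\,dz,\qquad |M_t|=\sigma\int_0^d\frac wu\,dz,\qquad H=\frac uf\,(q-\theta_z).$$
The normal velocity is $fuy_t$, so the flow becomes
\begin{equation}\label{eq}
f^2y_t=\theta_z-q+\frac{\lambda f}{u},\qquad y_z(0,t)=y_z(d,t)=0 .
\end{equation}
We extend $y$ by reflection to an even, $2d$-periodic function of $z$. A differentiation and an integration by parts give, for any constant $c$,
\begin{align}
(wu-c\beta)_z&=(H-c)\,\beta_y\,y_z,\label{first}\\
\int_{M_t}H\,d\mu&=\sigma\int_0^d\Big((h^m)_y\,\theta\,y_z+\frac{w_y}{f}\Big)dz.\label{totalH}
\end{align}
Where $y_z>0$ we can use $(y,t)$ as independent variables. Then $z_y=u/\sqrt{1-u^2}$ and
\begin{equation}\label{inv}
z_t=\frac{H-\lambda}{f\sqrt{1-u^2}},\qquad H=\frac{u_y+qu}{f},\qquad
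u_t=(1-u^2)\Big(\frac{H-\lambda}{f}\Big)_y+\frac{H-\lambda}{f}\,uu_y .
\end{equation}
The last identity is the $y$-derivative of the first.

We shall use three standard facts.

\begin{itemize}
\item[\bf F1.] The flow of a smooth hypersurface has a unique solution for a short time (cf.\ \cite[Section 3]{CM1}). It is smooth for $t>0$, and depends continuously on the initial hypersurface on compact subintervals of $[0,T[$. In particular, $T$ is lower semicontinuous.
\item[\bf F2.] Suppose that $y$ stays in a compact set of positive values, and that $y_z$ and $\lambda$ are bounded, on a space-time rectangle. Then all the $z$-derivatives of $y$ are bounded away from its parabolic boundary. The bounds hold up to $t=0$ if the initial function has such bounds. This is interior regularity for \eqref{eq} and its $z$-derivatives \cite{LSU}.
\item[\bf F3.] (Sturmian theorem \cite{An}.) Let $\psi\not\equiv0$ be a periodic solution of $\psi_t=a_2\psi_{zz}+a_1\psi_z+a_0\psi$, with smooth coefficients and $a_2>0$. For $t>0$ the number of zeros in a period is finite and non-increasing, and it drops whenever there is a multiple zero. The number of sign changes is non-increasing from $t=0$ on.
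\end{itemize}

The letters $c$ and $C$ in estimates denote positive constants which may change from line to line.

\section{Bounds for $r$ and $\oH$, and a pinching criterion}\label{s3}

In this section $[0,T[$ is the maximal interval on which \eqref{eq} has a smooth positive solution. Theorem \ref{graph} will show that, in the setting RSS$^+$, it is also the maximal interval for \eqref{vp}.

\begin{prop}\label{bounds}
In the setting RSS$^+$ we have $r\le r_2$. The total variation $\int_0^d|y_z|\,dz$ is bounded on $[0,T[$, and $|\lambda|\le\Lambda$ for some constant $\Lambda$. If $f',h'\ge0$, then $\lambda\ge0$. If in addition $(fh^m)'>0$ for $r>0$, then $\lambda\ge\lambda_0>0$.

The constants $\Lambda$ and $\lambda_0$ depend only on $\oM$, $d$, $V$ and upper bounds for $|M|$ and the total variation.
\end{prop}

\begin{proof}
The function $r$ takes the value $r_1$, so $|M|\ge|M_t|\ge\sigma(\delta(\max r)-\delta(r_1))$. Hence $r\le r_2$, which we write as $y\le y_2$.

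By F3 applied to $y_z$, the number of intervals of monotonicity is finite for $t>0$ and does not increase. Each of them contributes at most $y_2$ to the total variation.

On $[0,y_2]$ we have $\beta\le Cw$, so $|M_t|\ge\sigma\int w\,dz\ge V/C$. The bound for $|\lambda|$ and its sign now follow from \eqref{totalH}, because $\theta y_z\ge0$. Under the last hypothesis $w_y/f\ge c\beta$ on $[0,y_2]$, and so $\lambda\ge cV/|M|$.
\end{proof}

In particular, the constants are uniform for initial data with the same volume, bounded area and a bounded number of intervals of monotonicity. The same holds for the next lemma, which is a quantitative form of the pinching of thin necks shown in \cite{At2} for $\re^{n+1}$.

\begin{lema}\label{pinch}
There are $\vartheta,C>0$, with the same dependence as $\Lambda$, with the following property. If $y(\cdot,t_0)\le\vartheta|I|$ on an interval $I\subset[0,d]$, then $T\le t_0+C\max_Iy(\cdot,t_0)^2$.
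\end{lema}

\begin{proof}
Let $\psi\ge0$ be the tent function on $I$ with integral $1$. Put $F(y)=\int_0^yf^2dy$ and $X(t)=\int\psi F(y)\,dz>0$. On $]0,y_2]$ we have $q\ge c/F-C$. Using \eqref{eq}, the inequality $1/u\le1+|y_z|$ and Jensen's inequality, we get
$$X'=-\int\psi_z\theta-\int\psi q+\lambda\int\frac{\psi f}{u}\le\frac{C}{|I|}-\frac cX .$$
If $X(t_0)\le c|I|/(2C)$, then $X$ decreases from $t_0$ on and $(X^2)'\le-c$. Since $F(y)$ is comparable to $y$, the lemma follows.
\end{proof}

\section{The spaces in which the generating curve remains a graph}\label{s4}

The next gradient estimate is uniform in time, which is essential for B3. In $\re^{n+1}$, a version with a constant depending on $T$ appears in \cite{AK}.

\begin{teor}\label{graph}
In the setting RSS$^+$ the generating curve remains a graph, and $u\ge cy$ on $[0,T[$. If $T<\infty$, then $y(\cdot,t)$ converges uniformly to a pinched profile $y(\cdot,T)$, and the convergence is smooth where this profile is positive.
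\end{teor}

\begin{proof}
By \eqref{cond} and Proposition \ref{bounds}, $\lambda f_y\ge0$. Define
$$\varphi(y)=\frac1{w(y)}\int_0^y w(s)f(s)^2(1+s^2)\,ds .$$
Then $\varphi_y+q\varphi=f^2(1+y^2)$, and on $]0,y_2]$ we have $cy\le\varphi\le Cy$ and $|\varphi_y|\le C$. Take $\eps>0$ so small that $\eps\varphi\le1/2$, and that $u>\eps\varphi(y)$ at $t=0$.

Suppose that $u=\eps\varphi(y)$ at some point for a first time. There $y_z\ne0$, and after a reflection we can use \eqref{inv}. At that point $u_t\le0$, $u_y=\eps\varphi_y$ and $u_{yy}\ge\eps\varphi_{yy}$. Hence $H/f=\eps(1+y^2)$ and $(H/f)_y\ge2\eps y$. Since $(-\lambda/f)_y\ge0$, we obtain
$$0\ge u_t\ge\tfrac32\,\eps y-C\eps^2y,$$
which is false for small $\eps$. Thus $u\ge cy$.

It follows that $w/u\le C$. The function $B=\beta(y)$ satisfies $B_t=(\lambda-H)w/u$, and therefore
\begin{equation}\label{equi}
|B_z|\le C,\qquad \|B(t)-B(s)\|_{L^2}^2\le C\,(t-s)\big(|M_s|-|M_t|\big)\quad(s<t).
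\end{equation}
So $B$ and $y$ are uniformly continuous on $[0,d]\times[0,T[$. If $T<\infty$, the limit $y(\cdot,T)$ exists, and by F2 the convergence is smooth where it is positive. The limit must vanish somewhere, or F1 would extend the solution. At a minimum of $y$ the principal curvature $h'/h$ then blows up, so $T$ is also the maximal time for \eqref{vp}.
\end{proof}

\begin{teor}\label{nograph}
If \eqref{cond} fails, there is an $M$ in the setting RSS whose generating curve ceases to be a graph while the flow is still smooth.
\end{teor}

\begin{proof}
Since $h'(0)=1$, the failure of \eqref{cond} gives radii $r_0,r_*>0$ with $f'(r_0)h'(r_*)<0$. Take a smooth curve, horizontal near the walls, which is a graph except for one ascending vertical segment through the level $r_0$. Let it contain a horizontal piece at the level $r_*$, and replace that piece by many oscillations of small fixed amplitude.

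As the number of oscillations grows, the first term of \eqref{totalH}, read as a line integral, tends to infinity with the sign of $h'(r_*)$. The second term stays bounded. So we can arrange that $\lambda(0)f'(r_0)<0$.

Let this hypersurface flow. On the vertical segment $u=H=0$ at $t=0$, and \eqref{inv} gives $u_t=\lambda f_y/f^2<0$ at the level $r_0$. Hence $u=\langle N,\partial_r\rangle$ is negative somewhere at a small time $t_0$. The initial curve is a $C^\infty$ limit of graphs. By F1, the flow of a close enough graph is smooth on $[0,t_0]$, and also has $u<0$ somewhere at time $t_0$.
\end{proof}

\section{Finiteness of the first singular set}\label{s5}

\begin{teor}\label{finite}
In the setting RSS$^+$, if $T<\infty$, then $y(\cdot,T)$ has finitely many zeros.
\end{teor}

\begin{proof}
By F3, for $t$ near $T$ the zeros of $y_z$ in $[0,d]$ are simple. So their number $k$ is constant and they move continuously. The limit $y(\cdot,T)$ is piecewise monotone, and it suffices to show that it does not vanish on an interval $I$. Suppose that it does.

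The function $y(\cdot,T)$ is continuous, periodic and not constant, so its centers of symmetry form a discrete set. Choose points $c_0<\dots<c_{k+1}$ in $I$ outside this set. Each function $y(2c_i-z,t)-y(z,t)$ solves a linear parabolic equation, vanishes at $c_i$, and is never identically zero. By F3, the zero $c_i$ is simple for $t$ near $T$, that is, $y_z(c_i,t)\ne0$.

The zeros of $y_z$ can then no longer cross the points $c_i$. Hence, after a reflection if necessary, $\theta>0$ on some rectangle $[c_i,c_{i+1}]\times[t_0,T[$. Differentiating \eqref{eq}, we find
$$\theta_t=\frac{u^2}{f^2}\theta_{zz}+\sin\theta\Big\{-u\Big(\frac q{f^2}\Big)_y+\lambda\Big(\frac1f\Big)_y+\Big(u\Big(\frac1{f^2}\Big)_y+\frac\lambda f\Big)\theta_z\Big\}.$$
Since $y\to0$ uniformly on $I$, we can make $-(q/f^2)_y$ as large as we wish on the rectangle by increasing $t_0$.

Let $\mu=\pi/(c_{i+1}-c_i)$, and choose $\eps\in]0,1[$ with $\theta>\eps\sin(\mu(z-c_i))$ at time $t_0$. At a first contact point we would have $\theta_t\le0$, $\theta_{zz}\ge-\mu^2\theta$, $|\theta_z|\le\mu$ and $0<\theta<1$. This contradicts the equation if $t_0$ is close to $T$, independently of $\eps$. So the inequality persists, and $y(c_{i+1},t)\ge2\eps/\mu$ for all $t\in[t_0,T[$. This contradicts $y(c_{i+1},T)=0$.
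\end{proof}

\section{Long time existence implies convergence}\label{s6}

A CMC graph with $y_z(0)=0$ depends on two parameters, $y(0)$ and $H$. One might therefore expect the linearized problem to have a two-dimensional kernel in degenerate cases. We first exclude this.

\begin{lema}\label{kernel}
Let $y>0$ generate a CMC hypersurface orthogonal to the walls, and let $\mathcal J$ be the linearization of $H$ at $y$. Suppose that
$$\mathcal J\phi=c\in\re,\qquad\phi_z(0)=\phi_z(d)=0,\qquad\int_0^d\beta_y\,\phi\,dz=0,\qquad\phi(0)=0 .$$
Then $\phi\equiv0$.
\end{lema}

\begin{proof}
It suffices to show that $c=0$, since $\phi$ then solves a homogeneous linear equation with zero Cauchy data. If $y$ is constant, $\mathcal J\phi=-\phi_{zz}/f+(q/f)_y\phi$ has constant coefficients, and integration gives $c=0$.

Otherwise $y$ solves an autonomous second order equation which is invariant under reflections. So its critical points are non-degenerate, and it has exactly two critical values. Let $\beta_1=\beta(y(0))$ and $\beta_2$ be the corresponding values of $\beta$. The equation $H=\lambda$ reads $w_yu-\lambda\beta_y=wu^3y_{zz}$. Hence, linearizing \eqref{first} and integrating from $0$, we get
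\begin{equation}\label{lin}
wu^3\,(y_{zz}\phi-y_z\phi_z)=c\,(\beta-\beta_1).
\end{equation}
In particular $\phi$ vanishes at the critical points where $\beta=\beta_1$. At the other critical points, $\beta-\beta_2$ has a double zero. So $\Psi=\phi\,(\beta-\beta_2)/y_z$ is smooth on $[0,d]$. Its numerator has at least a double zero at each end, whence $\Psi(0)=\Psi(d)=0$. By \eqref{lin},
$$0=\int_0^d\Psi_z\,dz=\int_0^d\beta_y\phi\,dz+c\int_0^d\frac{(\beta-\beta_1)(\beta_2-\beta)}{wu^3y_z^2}\,dz .$$
The first integral on the right vanishes and the second is positive. Thus $c=0$.
\end{proof}

\begin{teor}\label{conv}
In the setting RSS$^+$, suppose that $T=\infty$. Then $y(\cdot,t)$ converges uniformly as $t\to\infty$. Either the limit generates a chain, or it is positive, it generates a CMC hypersurface, and the convergence is smooth.
\end{teor}

\begin{proof}
By \eqref{equi}, the set $\Omega$ of uniform limits of sequences $B(t_j)$, $t_j\to\infty$, is non-empty, compact and connected.

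{\it Step 1: the elements of $\Omega$.} Let $y(\cdot,t_j)\to y_*$. By \eqref{equi}, moving each $t_j$ by at most $1$ does not change the limit. So we can assume that $\int(H-\lambda)^2d\mu\to0$ at the times $t_j$, and that $\lambda(t_j)\to\lambda_*$. By F2, $H=\lambda_*$ where $y_*>0$. If $y_*$ is positive, it generates a CMC hypersurface of area $A_\infty=\lim|M_t|$.

Suppose that $y_*$ has a zero. On each component of $\{y_*>0\}\subset\re$, \eqref{first} gives
\begin{equation}\label{bead}
u=\lambda_*\beta/w .
\end{equation}
So $\lambda_*>0$. The graph leaves the axis orthogonally, rises until $\lambda_*\beta=w$ for the first time, and descends symmetrically. All the components therefore generate translates of one bead. By Lemma \ref{pinch}, $y_*$ does not vanish on an interval. Hence $y_*$ generates a chain, made of $k$ half beads of length $d/k$ and volume $V/k$.

By \eqref{bead}, $z_y$ increases strictly with $\lambda_*$. So two different half beads of the same length are nested, and their volumes differ. There are thus at most two chains for each $k$. If $\Omega$ contains only chains, it is countable and connected, hence a single point.

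{\it Step 2: a local estimate.} Now let $B_0\in\Omega$ be positive. By \eqref{equi} and F2, the part of $\Omega\cup\{B(t):t\ge1\}$ in a small $L^2$-neighborhood of $B_0$ is bounded in every $C^k$. On this part the $L^2$ and $C^\infty$ topologies agree. It remains to prove that $\Omega=\{B_0\}$.

Let $\mathcal X$ be the affine space of functions $B\in W^{2,2}(0,d)$ with Neumann boundary conditions and $\sigma\int B=V$. Near $B_0$, the map
$$\mathcal X\ni B\longmapsto\Big(H-\frac1d\int_0^dH\,dz,\ B|_{z=0}\Big)\in L^2\times\re$$
is of class $C^1$. Its derivative at $B_0$ is injective by Lemma \ref{kernel}. By the elliptic estimate and Rellich's theorem, the derivative is then bounded below. So there is a ball $\mathcal U\subset\mathcal X$ around $B_0$ such that
\begin{equation}\label{loc}
\|B-\tilde B\|_{W^{2,2}}\le C\inf_{c\in\re}\|H(B)-c\|_{L^2}
\end{equation}
whenever $B,\tilde B\in\mathcal U$ agree at $z=0$ and $\tilde B$ has constant mean curvature.

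{\it Step 3: convergence.} Suppose that $\Omega\ne\{B_0\}$. Then $\Omega\cap\mathcal U$ contains a compact connected set $\mathcal K$ with more than one point. By \eqref{loc}, evaluation at $z=0$ is injective on $\mathcal K$, so its image is a non-trivial interval. Choose $B_1\in\mathcal K$ which is mapped to an interior point.

Whenever $B(t)$ is close to $B_1$, some $\tilde B\in\mathcal K$ agrees with it at $z=0$. This $\tilde B$ is a critical point of the area on $\mathcal X$, with value $A_\infty$. Hence
$$e(t):=|M_t|-A_\infty\le C\|B(t)-\tilde B\|^2_{W^{2,2}}\le C\|H-\lambda\|_{L^2}^2 .$$
We have $e>0$, since otherwise the flow would become stationary. Also $-e'\ge c\|H-\lambda\|^2_{L^2}$ and $\|B_t\|_{L^2}\le C\|H-\lambda\|_{L^2}$. Therefore
$$\|B_t\|_{L^2}\le-C\,(\sqrt e\,)'$$
as long as $B(t)$ lies in a fixed small $L^2$-ball around $B_1$. Take $t_j\to\infty$ with $B(t_j)\to B_1$. For large $j$, integration shows that $B(t)$ never leaves the ball after $t_j$, and that $\|B(t)-B(t_j)\|_{L^2}\le C\sqrt{e(t_j)}$. So $\Omega=\{B_1\}$, a contradiction.
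\end{proof}

\begin{nota}\label{round}
In $\re^{n+1}$, \eqref{bead} reads $u=\lambda_*r/n$, and the beads are round spheres. Hence the convergence is smooth whenever $V\notin\{V_1,V_2,\dots\}$.
\end{nota}

\section{The optimal bound for the area}\label{s7}

\begin{teor}\label{sharp}
In the setting RSS$^+$:
\begin{itemize}
\item[a)] If $|M|\le\cP(V)$, then $T=\infty$ and $M_t$ converges smoothly to a CMC hypersurface.
\item[b)] For every $A>\cP(V)$ there is an $M$ enclosing the volume $V$ with $|M|<A$ and $T<\infty$.
\item[c)] $\cP(V)>\sigma\delta(r_1)$.
\end{itemize}
\end{teor}

\begin{proof}
a) Otherwise, by Theorems \ref{graph} and \ref{conv}, the solution converges as $t\to T\le\infty$ to a pinched profile of volume $V$. The convergence is smooth where the profile is positive, and the solution is not stationary. So $\cP(V)\le\lim|M_t|<|M|$, a contradiction.

b) Take a pinched profile $y$ of volume $V$ and area less than $A$. For $\nu>0$ the function $(y-\nu)_+$ is Lipschitz and vanishes on an interval. By dominated convergence, its area and volume tend to those of $y$ as $\nu\to0$. Approximate it by a piecewise linear function and round off the corners.

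This gives a smooth $\zeta\ge0$ with area and volume as close as we wish to those of $y$. We can take it constant near the walls, zero on an interval $I$, and with finitely many intervals of monotonicity. For small $\eps>0$, choose $s$ close to $1$ so that $s\zeta+\eps$ encloses the volume $V$. Its area is less than $A$. The constant $\vartheta$ of Lemma \ref{pinch} does not depend on $\eps$, so $T<\infty$ once $\eps\le\vartheta|I|$.

c) A pinched profile of volume $V$ and area at most $\cP(V)+1$ has uniformly bounded height. So $\sigma\int w\,dz\ge cV$, as in Proposition \ref{bounds}. It joins the levels $0$ and $r_1$, so $\int w|y_z|\,dz\ge\delta(r_1)$. By Minkowski's inequality its area is at least $(\sigma^2\delta(r_1)^2+c^2V^2)^{1/2}$.
\end{proof}

From now on $\oM=\re^{n+1}$, so that $y=r$. For $0\le\alpha<1$ and $0<s\le1$ put
$$U(s)=\frac{(s^n-\alpha^n)_+}{(1-\alpha^n)\,s^m},\qquad I_j(\alpha)=\int_0^1\frac{s^j\,U}{\sqrt{1-U^2}}\,ds .$$

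\begin{prop}\label{value}
In $\re^{n+1}$, $\cP(V)$ is at least the area of a hemisphere enclosing the volume $V$, with equality if $V\le V_1$. If $V>V_1$, there are $\alpha\in]0,1[$ and $Y>0$ such that $YI_0(\alpha)=d$ and $\sigma Y^{n+1}I_n(\alpha)=nV$, and then
\begin{equation}\label{PV}
\cP(V)=\sigma Y^n\int_0^1\frac{s^m\,ds}{\sqrt{1-U^2}} .
\end{equation}
\end{prop}

\begin{proof}
On $]\alpha,1]$ we have $(1-\alpha^n)U'=1+m\alpha^ns^{-n}$, so $U\le s$. By dominated convergence the $I_j$ are continuous, and $I_0\to0$ as $\alpha\to1$. Since $I_n\ge\alpha^nI_0$, the volume $\sigma(d/I_0)^{n+1}I_n/n$ goes from $V_1$ to $\infty$. This gives $\alpha$ and $Y$ when $V>V_1$.

The following argument applies to this pair. It also applies, for any $V$, to $\alpha=0$ and the radius $Y$ of the hemisphere of volume $V$. Put
$$l=\frac{nV}{(1-\alpha^n)Y},\qquad e=\frac{\sigma\alpha^nY^md}{1-\alpha^n},\qquad S=\sigma Y^n\int_0^1s^m\sqrt{1-U^2}\,ds .$$
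The right side of \eqref{PV} equals $l-e+S$, and an integration by parts gives $nS=l+me$.

Let $r$ be a pinched profile of volume $V$ with maximum $xY$. Multiply the inequality $\sqrt{1+r_z^2}\ge U+\sqrt{1-U^2}\,|r_z|$, with $U=U(r/(xY))$, by $\sigma r^m$ and integrate. The area of $r$ is then at least
$$l/x-ex^m+Sx^n .$$
The derivative of this function is $l(x^m-x^{-2})+mex^{m-1}(x-1)$, so its minimum is attained at $x=1$. This proves the lower bounds.

Equality holds for the curve $z_r=U/\sqrt{1-U^2}$, $U=U(r/Y)$, $0\le r\le Y$. If $V\le V_1$, it is a quarter circle of radius at most $d$, which we extend by $r=0$. If $V>V_1$, it has width $d$, and tilting its vertical segment shows that it is a limit of pinched profiles.
\end{proof}

\section{Singularities of type II}\label{s8}

In the last two sections we consider {\it monotone} solutions in $\re^{n+1}$, that is, non-constant solutions with $r_z\ge0$ on $[0,d]$. This condition is preserved, and $r_z>0$ in the interior for $t>0$. We denote by $\rho(t)=r(0,t)$ the radius of the neck. If $T<\infty$, Theorem \ref{finite} shows that $r(\cdot,T)$ vanishes only at $z=0$.

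Let $k_2=u/r$ be the principal curvature along the parallels. In terms of $v=r^2$, equation \eqref{eq} reads
\begin{equation}\label{veq}
v_t=u^2(v_{zz}+2)-2n+\lambda g,\qquad g=\sqrt{4v+v_z^2}=\frac2{k_2}.
\end{equation}

We call a singularity at $T<\infty$ {\it thin} if $r(z_j,t_j)/z_j\to0$ for some $z_j\to0$ and $t_j\to T$.

\begin{nota}\label{usc}
In a continuous family of monotone initial data of the same volume, $T$ is upper semicontinuous at each member with a thin singularity. Indeed, for large $j$ the inequality $r(z_j,t_j)<\vartheta z_j$ holds for that member, and by F1 for the nearby ones. Lemma \ref{pinch} then gives $T\le t_j+Cz_j^2$ for all of them.
\end{nota}

\begin{lema}\label{small}
If a monotone solution has a singularity at $T<\infty$ which is not thin, then $\rho(t)^2=o(T-t)$.
\end{lema}

\begin{proof}
Put $\tau=T-t$. At $z=0$, \eqref{eq} gives $(\rho^2)'\ge-2m$, and so $\rho^2\le2m\tau$. Suppose that $\rho(t_j)^2\ge c(T-t_j)$ for some $t_j\to T$. Then $\rho^2\ge c\tau/2$ on the intervals $J_j=[t_j,\,t_j+c(T-t_j)/(4m)]$.

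On the periodic extension of $M_t$, let $K=\tau^{-n/2}e^{-|X|^2/(4\tau)}$ and $S=H-\langle X,N\rangle/(2\tau)$. Huisken's monotonicity formula \cite{Hu}, with the additional normal speed $\lambda$, reads
$$\frac d{dt}\int K=\int(\lambda S-S^2)K\le-\frac12\int S^2K+\frac{\Lambda^2}2\int K .$$
Hence $\int_0^T\!\int S^2K<\infty$. Since $\int_{J_j}dt/\tau\ge c/(4m)$, there are $t_j'\in J_j$ at which $\tau\int S^2K\to0$.

Dilate the generating curve at time $t_j'$ by $\tau^{-1/2}$, and parametrize it by arc length $s\ge0$ from the neck. The dilated curves satisfy $\theta(0)=0$, $0\le\theta\le\pi/2$ and $c/2\le r(0)^2\le2m$. Moreover
$$\theta_s-\frac{m\cos\theta}{r}+\frac{r\cos\theta-z\sin\theta}2\longrightarrow0\quad\text{in }L^2_{loc}([0,\infty[).$$
A subsequence converges in $C^1_{loc}$ to a curve on which this expression vanishes, and along which $z$ and $r$ are non-decreasing. With its mirror image, it generates a complete embedded self-shrinker diffeomorphic to $\re\times S^{n-1}$.

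By \cite[Theorem 2]{KM}, a complete embedded self-shrinker of revolution is a hyperplane, a round sphere, a round cylinder or an $S^1\times S^{n-1}$. So the limit is the cylinder $r=\sqrt{2m}$. A diagonal choice of $z_j$ then shows that the singularity is thin.
\end{proof}

\begin{teor}\label{typeII}
For all $n\ge2$ and $d,V>0$ there is a monotone solution in $\re^{n+1}$ with $T<\infty$ and $\rho^2=o(T-t)$. In particular $(T-t)\max|L|^2\ge m(T-t)/\rho^2\to\infty$.
\end{teor}

\begin{proof}
We construct a family in which $T$ jumps. Let $\ell\le d/8$, and let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $[0,\ell]$ and $\zeta=1$ on $[2\ell,d]$. For $\eps\in]0,r_1/2]$ take $v(\cdot,0)=\eps^2+b\zeta$, where $b$ is determined by the volume. Then $r_1^2<\eps^2+b\le4r_1^2$. By monotonicity the areas are bounded, so $\lambda\ge\lambda_0>0$ with $\lambda_0$ independent of $\eps$ and $\ell$. Put
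$$\mu=\frac{2n+2}{\lambda_0},\qquad z_0=\min\Big\{\frac d2,\frac{r_1^2}{2\mu}\Big\},\qquad C_0=\frac{8r_1^2}{z_0^2}+2n,\qquad t_0=\frac{r_1^2}{8(C_0+1)},$$
and fix $\ell\le z_0/4$ with $3\mu\ell<t_0$.

By \eqref{veq}, the function $r_1^2\big(1-4(z-z_0)^2/z_0^2\big)-C_0t$ is a lower barrier for $v$ on $[z_0/2,3z_0/2]$. So $v(z_0,t)\ge r_1^2-C_0t$. We claim that, while the solution exists,
$$v(z,t)>\eps^2+\mu(z-3\ell)+t\qquad\text{for }0\le z\le z_0,\ t\le t_0 .$$
This holds at $t=0$ and at $z=z_0$. A first contact cannot occur at $z=0$, because $v_z(0,t)=0<\mu$. At an interior first contact, \eqref{veq} would give $1\ge v_t\ge-2n+\lambda_0\mu=2$. This proves the claim.

In particular $\rho^2>\eps^2-3\mu\ell+t$. So for each $\eps$ either $T\le3\mu\ell$ or $T>t_0$. The second case holds for $\eps=r_1/2$, and by Lemma \ref{pinch} the first holds for all small $\eps$.

The set $\{\eps:T>t_0\}$ is open. At its infimum $\eps_*>0$ we therefore have $T\le3\mu\ell$, and $T$ is not upper semicontinuous. By Remark \ref{usc} the singularity for $\eps_*$ is not thin, and Lemma \ref{small} applies.
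\end{proof}

In the next section we need to exclude such singularities. The following criterion will do it.

\begin{lema}\label{recede}
Let a monotone solution have $T<\infty$. Suppose that $k_2\ge\kappa_1$ on $\{r\le r_0,\ t\ge t_0\}$, for some $r_0>0$, $t_0<T$ and $\kappa_1>\frac1n\limsup_{t\to T}\lambda$. Then the singularity is thin.
\end{lema}

\begin{proof}
Suppose not, so that $\rho=o(\sqrt\tau)$ with $\tau=T-t$. Choose $\kappa<\kappa_1$ and $\Lambda_1<n\kappa$ with $0\le\lambda\le\Lambda_1$ near $T$. Decrease $r_0$ so that $r_0<r_1$, $(\kappa+\Lambda_1)r_0\le1/4$ and $(\kappa+\Lambda_1)\kappa r_0\le(n\kappa-\Lambda_1)/2$. The inverse function $z(r,t)$ satisfies
$$z_t=\mathcal N[z]:=\frac{z_{rr}}{1+z_r^2}+\frac{mz_r}{r}-\lambda\sqrt{1+z_r^2}.$$
Since $z_r\ge u\ge\kappa_1r$, we have $z\ge\kappa_1(r^2-\rho^2)/2$ for $\rho\le r\le r_0$.

Let $\chi$ be a smooth cutoff with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty[$. For small $\nu>0$ and $\xi=r/\sqrt\tau\ge\nu$, put
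$$E=r^{1/2}\big(1-x\,\chi(\xi)\big),\qquad x=(\nu/\xi)^{1/4}\le1 .$$
We claim that
\begin{equation}\label{E}
E_r>0,\qquad E_{rr}<0,\qquad E_t\le E_{rr}+\frac3{4r}E_r .
\end{equation}
For $\xi\le1$ this follows from
$$E_r=\Big(\frac12-\frac x4\Big)r^{-1/2},\qquad E_{rr}=\Big(\frac{3x}{16}-\frac14\Big)r^{-3/2},\qquad E_t=\frac{x\xi^2}8r^{-3/2}.$$
For $\xi\ge1$, the function $r^{1/2}$ satisfies \eqref{E} strictly, and the corrections have relative size $O(\nu^{1/4})$. Fix $\nu$ so small that \eqref{E} holds and $\kappa\nu^2<n\kappa-\Lambda_1$.

For $c>0$ define $\underline z=\kappa(r^2-\nu^2\tau)/2+cE$. For $p\ge0$ we have $1-p\le(1+p^2)^{-1}\le1$ and $\sqrt{1+p^2}\le1+p$. With $p=\underline z_r$, these inequalities and \eqref{E} give
$$\mathcal N[\underline z]\ge n\kappa-\Lambda_1-(\kappa+\Lambda_1)\kappa r+c\Big(E_{rr}+\Big(\frac mr-\kappa-\Lambda_1\Big)E_r\Big)>\frac{\kappa\nu^2}2+cE_t=\underline z_t .$$

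Increase $t_0$ so that $\rho<\nu\sqrt\tau<r_0/2$ for $t\ge t_0$. At $r=\nu\sqrt\tau$ we have $z>0=\underline z$. If $c$ is small, the lower bound for $z$ gives $z>\underline z$ at $t=t_0$ and at $r=r_0$. By the maximum principle, $z\ge\underline z$ for $\nu\sqrt\tau\le r\le r_0$.

Letting $t\to T$, we get $r(z,T)\le z^2/c^2$ for small $z$. So the singularity is thin, a contradiction.
\end{proof}

\section{Pinching in infinite time}\label{s9}

\begin{teor}\label{infinite}
Let $n\ge2$ and $k\ge1$. There is a solution in $\re^{n+1}$ with $V=V_k$ and $T=\infty$ which converges to a chain of $k$ hemispheres. In particular, its curvature is unbounded as $t\to\infty$.
\end{teor}

Together with Remark \ref{round}, this gives B6. By reflection and scaling it suffices to treat $k=1$ and $d=1$, which we assume from now on. The chain we aim at is $v_0=2z-z^2$. For a monotone solution put
$$P=v+(1-z)^2,\qquad Q=P_z,\qquad W=P_{zz}=v_{zz}+2,\qquad\eta(t)=1-\min P(\cdot,t).$$
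Thus $P$ is the squared distance to the center of the hemisphere, and $P-1=v-v_0$. We have $Q(0,t)=-2$, $Q(1,t)=0$, and
\begin{equation}\label{g}
g^2=4P+4(1-z)Q+Q^2,\qquad g_z=W\sin\theta .
\end{equation}
Hence \eqref{veq} gives
\begin{equation}\label{QW}
Q_t=(u^2Q_z)_z+\lambda\sin\theta\;Q_z,\qquad W_t=(u^2W)_{zz}+\lambda\,(W\sin\theta)_z .
\end{equation}
The minimum of $P$ is not attained at $z=0$, so for almost every $t$
\begin{equation}\label{minP}
(\min P)'\ge-2n+2\lambda\sqrt{\min P}\ge-2n .
\end{equation}

We first show that a neck which is wide compared with $\eta$ opens up.

\begin{lema}\label{open}
Let $a_0=1/(20n^2)$, and suppose that $8n\,\eta(t_1)\le\rho(t_1)\le a_0$. Put $a(t)=\big(\rho(t_1)^2/4+t-t_1\big)^{1/2}$. Then the solution exists, and satisfies $\rho>a$, up to the time at which $a=a_0$.
\end{lema}

\begin{proof}
Compare $r$ with $\underline r=a+nz^2/a$ on $|z|\le a/(2n)$. There $|\underline r_z|\le1$ and $a\le\underline r<2a$. So $\underline r<r$ at time $t_1$, and
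$$\underline r_t\le\frac1{2a}<\frac na-\frac ma\le\frac{\underline r_{zz}}{1+\underline r_z^2}-\frac m{\underline r}.$$
At $z=a/(2n)$, \eqref{minP} gives
$$v\ge z-\eta(t_1)-2na^2\ge\frac a{4n}-2na^2>4a^2 .$$
Since $\lambda\ge0$, the maximum principle yields $r>\underline r$. By Theorem \ref{graph}, the solution exists as long as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
In Steps 1--4 the constants depend only on $n$, and $\ell>0$ is small.

\medskip
{\it Step 1: a family of initial data.} Choose a smooth $\zeta$ with $\zeta(0)=0$ and $0\le\zeta'\le2(1-z)$, such that $\zeta'=0$ on $[0,\ell]$ and $\zeta'=2(1-z)$ on $[2\ell,1]$. We also require $\zeta'$ to be non-decreasing up to some point and concave after it.

For $\eps\in]0,2\sqrt\ell\,]$ take $v(\cdot,0)=\eps^2+b\zeta$, with $b$ determined by $V=V_1$. Since $v_0-4\ell\le\zeta\le v_0$, we have $|b-1|\le C\ell$. The maximum principle for \eqref{QW} gives
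\begin{equation}\label{Qb}
-2\le Q\le C\ell\qquad\text{for all }t .
\end{equation}

Initially $W$ changes sign at most once on $[0,1]$, and by F3 this persists. Also $W(0,t)\ge2$, because $v$ has a minimum at $0$. So $Q$ first increases and then possibly decreases, ending at $Q(1,t)=0$. If $z_1(t)\in]0,1]$ is the first zero of $Q$, then
\begin{equation}\label{shape}
P\text{ is convex and decreasing on }[0,z_1],\text{ and non-decreasing on }[z_1,1].
\end{equation}
In particular
\begin{equation}\label{chord}
P-1\le\rho^2-\eta z\qquad\text{on }[0,z_1].
\end{equation}

The volume constraint $\int(v^{n/2}-v_0^{n/2})\,dz=0$ can be written as
\begin{equation}\label{mean}
\int_0^1(P-1)\,d\fm=0 ,
\end{equation}
where $\fm$ is the probability measure, depending on $t$, with density proportional to $\int_0^1(sv+(1-s)v_0)^{n/2-1}ds$. It shows that $\eta>0$ for $t<T$. When $\rho\le1$, the density is bounded above on $[0,1]$, and bounded below by a positive constant on $[1/4,1]$.

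By \eqref{shape} and \eqref{chord}, $P-1\le\rho^2-\eta z+\max Q$ on all of $[0,1]$. So \eqref{mean} implies
\begin{equation}\label{eta}
\eta\le C(\rho^2+\max Q)\qquad\text{when }\rho\le1 .
\end{equation}

{\it Step 2: choice of the solution.} Let $\mathcal G$ be the set of $\eps$ for which $\rho(t)>\sqrt\ell$ at some time. It is open and non-empty. Whenever $\rho=\sqrt\ell$, \eqref{Qb} and \eqref{eta} give $\eta\le C\ell$, so by Lemma \ref{open} the radius $\rho$ later exceeds $a_0>\sqrt\ell$. Hence $T=\infty$ for $\eps\in\mathcal G$.

By Lemma \ref{pinch}, $T<\infty$ for small $\eps$. So $\eps_*=\inf\mathcal G$ is positive, and it does not belong to $\mathcal G$. From now on we consider the solution with $\eps=\eps_*$. It satisfies
\begin{equation}\label{close}
\rho\le\sqrt\ell,\qquad|P-1|\le C\ell\qquad\text{on }[0,T[ .
\end{equation}
If $T<\infty$, its singularity is not thin, by Remark \ref{usc}.

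\medskip
{\it Step 3: if $T=\infty$, the limit is $v_0$.} Otherwise, by Theorem \ref{conv} and \eqref{close}, the limit is a positive monotone stationary solution with $\rho\le\sqrt\ell$. For this solution \eqref{QW} gives $(u^2W)_z+\lambda W\sin\theta=0$. So $W>0$ and $Q\le0$, and the proof of \eqref{eta} gives $\eta\le C\rho^2$. Lemma \ref{open} then says that its neck grows, which is absurd.

It remains to exclude $T<\infty$, which we assume in the last two steps.

\medskip
{\it Step 4: $P(\cdot,T)\equiv1$.} By monotonicity, the contribution of an interval $[0,z]$ to the area and to \eqref{totalH} is at most $C(z+r(z,t))$. So $\lambda(t)$ converges to the averaged mean curvature $\lambda_T$ of the limit profile, defined by improper integrals. In the rest of this step all functions are evaluated at time $T$.

The function $Q$ still first increases and then decreases to $0$, in the weak sense. Put $\alpha=-Q(0^+)$. If $\alpha\le0$, then $Q\ge0$ and $P\ge P(0)=1$, so $P\equiv1$ by \eqref{mean}. Suppose that $\alpha>0$. Then $-\alpha\le Q\le C\ell$, and $W$ is positive somewhere. We shall obtain two incompatible bounds for $\lambda_T$.

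Let $W(z_0)>0$. For $t$ near $T$ we have $W(\cdot,t)\ge0$ on $[0,z_0]$, so $k_2\ge2/g(z_0,t)$ there by \eqref{g}. The singularity is not thin, so Lemma \ref{recede} gives $2/g(z_0)\le\lambda_T/n$. Let $z_0$ decrease to $\inf\{W>0\}$. To the left of this point $W=0$, so $g(z_0)\to g(0^+)=2-\alpha$. Therefore
\begin{equation}\label{low}
2-\alpha\ge\frac{2n}\Lambda,\qquad\lambda_T-n\ge\frac{n\alpha}2 .
\end{equation}

For the upper bound we use polar coordinates $1-z=p\cos\phi$, $r=p\sin\phi$, with $p=\sqrt P$. The angle $\gamma=\theta+\phi-\pi/2$ between the normal and the radial direction satisfies
$$\tan\gamma=\frac{rQ}{2P+(1-z)Q}.$$
By \eqref{close} and \eqref{low} the denominator is bounded below, so $|\gamma|\le Cr|Q|$. If $s$ is the arc length, then
$$H=\frac{n\cos\gamma-m\cot\phi\,\sin\gamma}{p}-\gamma_s,\qquad\frac{r_s}r=\frac{\cot\phi\,\cos\gamma+\sin\gamma}p,\qquad d\mu=\sigma r^mds .$$
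We integrate the term $\gamma_s$ by parts. There are no boundary terms, and we get
$$\int H\,d\mu=\int\frac{n\cos\gamma+m\gamma\sin\gamma+m\cot\phi\,(\gamma\cos\gamma-\sin\gamma)}{p}\,d\mu .$$
Now $d\mu=\frac\sigma2r^{m-1}g\,dz\le C\,dz$, and $\cos\gamma\,d\mu=p^n\,d\mu_0$, where $d\mu_0$ is the area element of the unit hemisphere. Hence
$$\int(H-n)\,d\mu=n\int(p^m-p^n)\,d\mu_0+O\Big(\int_0^1Q^2dz\Big).$$
The volume constraint says that $\int(p^{n+1}-1)\,d\mu_0=0$. Moreover
$$\Big|p^m-p^n+\frac{p^{n+1}-1}{n+1}\Big|\le C(P-1)^2\le C\int_0^1Q^2dz .$$
Consequently
\begin{equation}\label{up}
\lambda_T-n\le C\int_0^1Q^2dz .
\end{equation}

We now compare this integral with $\alpha$. From $P-1\ge-\alpha$ and \eqref{mean} we get $\int_{1/2}^1|P-1|\,dz\le C\alpha$. Since $Q\ge-\alpha$, it follows that $|P(1/2)-1|\le C\alpha$ and $\int_0^{1/2}Q_+\le C\alpha$. Also $\int_0^1Q_-=\eta\le C\ell$. Thus
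$$\int_0^{1/2}Q^2dz\le C\ell\int_0^{1/2}Q_++\alpha\int_0^1Q_-\le C\ell\alpha .$$
On the other half, an integration by parts gives
$$\int_{1/2}^1Q^2dz=-\big((P-1)Q\big)(1/2)-\int_{1/2}^1(P-1)W\,dz\le C\alpha\max_{[1/2,1]}|W| .$$
By F2, \eqref{Qb} and \eqref{close}, $P$ is bounded in $C^3([1/2,1])$ independently of $\ell$. Interpolation with \eqref{close} shows that $\max_{[1/2,1]}|W|\to0$ as $\ell\to0$. So for small $\ell$, \eqref{up} contradicts \eqref{low}. Hence $P(\cdot,T)\equiv1$.

\medskip
{\it Step 5: the hemisphere cannot be reached in finite time.} Suppose that $z_1(t)\le z'<1$ for all $t$ near $T$. Then $Q\ge0$ on $[z',1]$ at these times, and $Q(\cdot,T)=0$. By the strong maximum principle, $Q$ and $W$ vanish on $[z',1]$ before $T$, contrary to F3. So there are $t_j\to T$ with $z_1(t_j)\to1$.

For large $j$, let $\mathcal R$ solve $\mathcal R'=\lambda-n/\mathcal R$ on $[t_j,T]$ with $\mathcal R(t_j)^2=\min P(\cdot,t_j)$. It stays close to $1$. By \eqref{minP}, $\Phi=P-\mathcal R^2\ge0$. By \eqref{veq} and \eqref{g},
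$$\Phi_t=u^2\Phi_{zz}+\lambda\,\frac{(4(1-z)+Q)\,\Phi_z+4\Phi}{g+2\mathcal R}.$$
Away from $z=0$, the coefficients and their $z$-derivatives are bounded independently of $j$. Let $\psi$ be a smooth function which vanishes near $0$ and is constant near $1$. Integrating by parts, we obtain
\begin{equation}\label{test}
\Big|\frac d{dt}\int_0^1\psi\,\Phi\,dz\Big|\le C_\psi\int_0^1\Phi\,dz .
\end{equation}

Put $Z=\int_{1/2}^1\Phi\,dz$ and $\overline\Phi=\int\Phi\,d\fm$. Then $Z\le C\overline\Phi$, and by \eqref{mean}, $\overline\Phi=1-\mathcal R^2\ge\eta$. Near $T$ we have $\rho<8n\eta$, since otherwise Lemma \ref{open} would continue the solution beyond $T$. Hence
$$\Phi(0,t)=\overline\Phi+\rho^2\le(1+8n\rho)\,\overline\Phi .$$
By \eqref{shape}, $\Phi\le\max\{\Phi(0,t),2Z\}$ on $[0,1/2]$. So $\overline\Phi\le\fm([0,1/2])(1+8n\rho)\overline\Phi+CZ$. Since $\fm([0,1/2])\le1-c$ and $\rho\to0$, we conclude that $\overline\Phi\le CZ$, and then that $\int_0^1\Phi\,dz\le CZ$.

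Apply \eqref{test} with $0\le\psi\le1$ and $\psi=1$ on $[1/2,1]$. As $\overline\Phi(t_j)=\eta(t_j)$, Gronwall's inequality gives
\begin{equation}\label{mass}
\int_0^1\Phi\,dz\le C\eta(t_j)\qquad\text{on }[t_j,T].
\end{equation}
On the other hand, at time $t_j$, \eqref{chord} and \eqref{mean} give
$$C\int_{z_1}^1\Phi\,dz\ge\int_{z_1}^1(P-1)\,d\fm\ge\eta\int_0^{z_1}z\,d\fm-\rho^2\ge c\,\eta(t_j).$$

Finally, for small $\nu>0$ take $0\le\psi\le1$ with $\psi=1$ on $[1-\nu,1]$ and $\psi=0$ on $[0,1-2\nu]$. The function $\Phi(\cdot,T)$ is constant, so by \eqref{mass} it is at most $C\eta(t_j)$. For large $j$, \eqref{test} and \eqref{mass} yield
$$c\,\eta(t_j)\le\int_0^1\psi\,\Phi(\cdot,t_j)\,dz\le\big(C\nu+C_\nu(T-t_j)\big)\,\eta(t_j),$$
with $c$ and $C$ independent of $\nu$ and $j$. This is false if we take first $\nu$ small and then $j$ large. Therefore $T=\infty$, and Step 3 completes the proof.
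\end{proof}

{\footnotesize
\begin{thebibliography}{AAG}

\bibitem[AAG]{AAG} S. Altschuler, S. B. Angenent and Y. Giga, Mean curvature flow through singularities for surfaces of rotation, {\it J. Geom. Anal.} 5 (1995), 293--358.

\bibitem[An]{An} S. B. Angenent, The zero set of a solution of a parabolic equation, {\it J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem[At1]{At1} M. Athanassenas, Volume-preserving mean curvature flow of rotationally symmetric surfaces, {\it Comment. Math. Helv.} 72 (1997), 52--66.

\bibitem[At2]{At2} M. Athanassenas, Behaviour of singularities of the rotationally symmetric, volume-preserving mean curvature flow, {\it Calc. Var. Partial Differential Equations} 17 (2003), 1--16.

\bibitem[AK]{AK} M. Athanassenas and S. Kandanaarachchi, Singularities of axially symmetric volume preserving mean curvature flow, arXiv:1203.5671.

\bibitem[CM1]{CM1} E. Cabezas-Rivas and V. Miquel, Volume-preserving mean curvature flow of revolution hypersurfaces in a rotationally symmetric space, {\it Math. Z.} 261 (2009), 489--510; arXiv:0708.0887.

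\bibitem[CM2]{CM2} E. Cabezas-Rivas and V. Miquel, Volume preserving mean curvature flow of revolution hypersurfaces between two equidistants, {\it Calc. Var. Partial Differential Equations} 43 (2012), 185--210; arXiv:1008.4271.

\bibitem[CS]{CS} J. Chen and A. Sun, Mean curvature flow with multiplicity 2 convergence in $\re^3$, arXiv:2312.17457.

\bibitem[HR]{HR} J. K. Hale and G. Raugel, Convergence in gradient-like systems with applications to PDE, {\it Z. Angew. Math. Phys.} 43 (1992), 63--124.

\bibitem[Ha]{Ha} D. Hartley, Motion by volume preserving mean curvature flow near cylinders, arXiv:1205.0339.

\bibitem[HK]{HK} J. Head and S. Kandanaarachchi, On the extension of axially symmetric volume preserving mean curvature flow, arXiv:1301.1125.

\bibitem[Hu]{Hu} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, {\it J. Differential Geom.} 31 (1990), 285--299.

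\bibitem[KM]{KM} S. J. Kleene and N. M. M{\o}ller, Self-shrinkers with a rotational symmetry, {\it Trans. Amer. Math. Soc.} 366 (2014), 3943--3963; arXiv:1008.1609.

\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\it Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Le]{Le} J. LeCrone, Stability and bifurcation of equilibria for the axisymmetric averaged mean curvature flow, {\it Interfaces Free Bound.} 16 (2014), 41--64.

\bibitem[Si]{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, {\it Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}
}

\end{document}
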